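\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,esint}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\par\noindent{\sc #1:}\ }{\quad\rule{2mm}{2mm}\par\medskip}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\newcommand{\eps}{\varepsilon}
\newcommand{\MM}{\mathcal M}

\title{Sharp Uniqueness Thresholds for the $1$--Laplacian and $p$--Laplacian Equations of Rician Denoising}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Total Variation denoising of an image $f$ corrupted by Rician noise of level $\sigma$ leads to a non--convex energy and to a Neumann problem for the $1$--Laplacian. Mart\'{\i}n, Schiavi and Segura de Le\'on proved that every non--negative $f\in L^2$ admits a solution which is a global minimizer. They left open the uniqueness of positive solutions, also for the $p$--Laplacian with $1<p<2$. We settle this question for $1\le p<2$. For every datum, the non--negative minimizer is unique for all but countably many values of the fidelity parameter. For all values of the parameter, the positive solution is unique as soon as $f\ge\mu_p\sigma$, where $\mu_p>\sqrt2$ is given in terms of Bessel functions and $\mu_1\approx1.543$. The constant $\mu_p$ is optimal: below it there can be two positive global minimizers. When $p=1$ this happens for smooth data, in every domain and for every value of the parameter, and a single datum can have infinitely many exceptional parameters. More generally, we determine all the sets of grey levels which guarantee uniqueness.

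\medskip\noindent{\bf Keywords:} $1$--Laplacian $\cdot$ Total Variation $\cdot$ Rician denoising $\cdot$ Non--convex minimization $\cdot$ Uniqueness $\cdot$ Multiplicity
\end{abstract}

\section{Introduction}

A magnitude Magnetic Resonance image is the modulus of a complex signal perturbed by Gaussian noise, so its grey levels follow a Rician law. Combining this law with the Total Variation (TV) regularization of \citet{ROF} gives the denoising model proposed independently in \citep{MGS} and \citep{GTV}. Unlike its Gaussian counterpart, this model is not convex, and it is not clear that it determines the restored image.

\citet{GTV,GTVb} proved that minimizers exist for bounded data with positive infimum, and that strictly ordered data have ordered minimizers. The main theorem of \citet{MSS} states that, for every non--negative $f\in L^2$, the associated $1$--Laplacian problem has a non--negative solution which minimizes the energy. That paper also shows that zero is the only solution if $f\le\sqrt2\sigma$, and that the non--negative minimizer is unique for constant data. For linear diffusion, $p=2$, it obtains uniqueness of positive solutions from \citep{BO}. It poses the case $1\le p<2$ as an open problem and reports that experiments with $p=1$ point to a single positive solution. Another way of dealing with the lack of convexity is to modify the energy, as in \citep{GTV} and \citep{CZ}. We know of no earlier answer for the original model.

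The standard uniqueness theory for $-\Delta_pu=g(x,u)$ requires $g(x,t)/t^{p-1}$ to decrease in $t$; see \citep{BO,DS} and, for later developments, \citep{BFMST,Mos}. For $p<2$ the Rician reaction term violates this condition at every point where $f>\sqrt2\sigma$.

Here we strengthen the theorem of \citep{MSS} to an existence and uniqueness theorem. With no further assumption on $f$, the minimizer is unique outside a countable set of values of the fidelity parameter $\lambda$. Unconditional uniqueness of positive solutions turns out to be false for every $1\le p<2$ and in every domain. We find a necessary and sufficient condition on the admitted grey levels for it to hold in all domains and for all $\lambda$. In particular, we obtain the optimal lower bound on $f$.

Section 2 contains the statements and the properties of the reaction term. The uniqueness results are proved in Section 3, and the examples showing their optimality are built in Section 4. Section 5 gives explicit multiple solutions and a uniqueness criterion for data which may vanish.

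\section{Preliminaries}

\subsection{The model problem and the main results}

A {\em domain} is a bounded, connected, open set $\Omega\subset\mathbb R^N$ with Lipschitz boundary, where $N\ge2$ is fixed. A {\em datum} is a non--negative function $f\in L^2(\Omega)$. Let $I_0$, $I_1$ be the modified Bessel functions of the first kind, let $r=I_1/I_0$, and for $a\ge0$ put
\[
h(a,t)=\frac{t^2}2-\log I_0(at),\qquad g(a,t)=-h_t(a,t)=a\,r(at)-t .
\]
Given $1\le p<2$ and $\lambda,\sigma>0$, we consider the problem
\begin{equation}\label{P}
\left\{\begin{array}{ll}
-\dv\big(|Du|^{p-2}Du\big)=\dfrac\lambda{\sigma^2}\Big[f\,r\Big(\dfrac{fu}{\sigma^2}\Big)-u\Big]&\text{in }\Omega,\\[3mm]
|Du|^{p-2}Du\cdot n=0&\text{on }\partial\Omega,
\end{array}\right.
\end{equation}
and the energy
\[
E_p(u)=J_p(u)+\lambda\int_\Omega h\Big(\frac f\sigma,\frac u\sigma\Big)dx,\qquad J_p(u)=\frac1p\int_\Omega|Du|^p .
\]
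The energy is defined on $X_1=BV(\Omega)\cap L^2(\Omega)$ if $p=1$, and on $X_p=W^{1,p}(\Omega)\cap L^2(\Omega)$ if $p>1$. We set $J_p=+\infty$ outside $X_p$. The notion of solution is that of \citep{MSS} and is recalled in Subsection \ref{s:def}. {\em Throughout, ``solution'' means non--negative solution and ``minimizer'' means non--negative global minimizer.} The sign restriction is needed because $E_p$ is even. ``Positive'' means positive a.e.

For $a>\sqrt2$, let $\gamma(a)$ be the only positive zero of $g(a,\cdot)$, and define
\begin{equation}\label{tau}
\tau_p(a)=\sup\Big\{t-(p-1)\frac{g(a,t)}{g_t(a,t)}\ :\ t>0,\ g_t(a,t)>0\Big\}.
\end{equation}
For $a\le\sqrt2$ we set $\gamma(a)=\tau_p(a)=0$. Thus $\gamma(a)$ is the position of the well of $h(a,\cdot)$, and $\tau_1(a)$ is its inflection point. Finally, define $\kappa_p$ and $\mu_p>\sqrt2$ by
\[
\kappa_p=\sup_{a\ge0}\tau_p(a),\qquad \gamma(\mu_p)=\kappa_p .
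\]
These definitions are justified in Lemma \ref{l:g}.

\begin{theorem}\label{main}
Let $1\le p<2$ and $\sigma>0$, and let $f\in L^2(\Omega)$ be non--negative.
\begin{enumerate}
\item For every $\lambda>0$, the functional $E_p$ has a minimizer, every minimizer solves \eqref{P}, and every solution is either zero or positive.
\item The set $\Lambda_f$ of those $\lambda>0$ for which the minimizer is not unique is at most countable.
\item If $f\ge\mu_p\sigma$ a.e., then for every $\lambda>0$ problem \eqref{P} has exactly one positive solution, and this solution is the only minimizer.
\end{enumerate}
\end{theorem}

The last assertion is a special case of the following characterization.

\begin{theorem}\label{range}
Let $1\le p<2$, $\sigma>0$ and $\emptyset\ne K\subset[0,\infty)$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\sup_K\tau_p\le\inf_K\gamma$.
\item[(b)] For every domain, every $\lambda>0$ and every datum with $f/\sigma\in K$ a.e., problem \eqref{P} has at most one positive solution.
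\item[(c)] For every domain, every $\lambda>0$ and every datum with $f/\sigma\in K$ a.e., the minimizer is unique.
\end{enumerate}
For $K=[\mu,\infty)$ these conditions hold if and only if $\mu\ge\mu_p$.
\end{theorem}

Non--uniqueness occurs in any prescribed domain, for instance in a rectangle.

\begin{theorem}\label{fixed}
Let the domain $\Omega$ and $\sigma>0$ be arbitrary.
\begin{enumerate}
\item Let $p=1$. For every $\lambda>0$ and every $\mu<\mu_1$ there is a datum $f\in C^\infty(\overline\Omega)$, with $f>\mu\sigma$, for which $E_1$ has two distinct positive minimizers.
\item Let $p=1$. For every $\mu<\mu_1$ there is a datum $f>\mu\sigma$, taking only two values, for which $\Lambda_f$ is infinite.
\item Let $1<p<2$. There are $\lambda>0$ and a datum $f>\sqrt2\sigma$, taking only two values, for which $E_p$ has two distinct positive minimizers.
\end{enumerate}
In cases 1 and 3, problem \eqref{P} has at least two positive solutions for all parameters and data close enough to $(\lambda,f)$ in $\mathbb R\times L^2(\Omega)$.
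\end{theorem}

\begin{remark}\rm
For the $1$--Laplacian the constants are determined by
\[
\kappa_1^2=\sup_{s>0}s^2r'(s),\qquad \mu_1\,r(\mu_1\kappa_1)=\kappa_1 .
\]
Numerically, $\kappa_1\approx0.8246$ and $\mu_1\approx1.543$; these decimal values are not used in the proofs. The level $0.8246\,\sigma$ already appears in \citep{GTV}, where the fidelity term is made convex by replacing it with an affine function below that level. By Lemma \ref{l:g}, $\mu_p\to\sqrt2$ as $p\to2$, in agreement with the known uniqueness for $p=2$.
\end{remark}

\begin{remark}\rm
The existence of a minimizer solving \eqref{P} is due to \citet[Theorem 1 and Proposition 1]{MSS}. We recover it from a compactness lemma which is needed later anyway. The bound $u\ge\sigma\gamma(\essinf f/\sigma)$ is proved in that paper for minimizers of $E_1$. Lemma \ref{l:bounds} extends it to all non--zero solutions.
\end{remark}

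Replacing $(u,f,\lambda)$ with $(u/\sigma,f/\sigma,\lambda/\sigma^p)$, {\em we assume from now on that $\sigma=1$.}

\subsection{A concave reaction term}

We use the following classical facts \citep{Amos,Wat}. The function $r$ is odd and real analytic, $r'(0)=1/2$, $r(s)=1-\frac1{2s}+O(s^{-2})$ as $s\to\infty$, and
\begin{equation}\label{amos}
0<r<1,\qquad r'=1-\frac rs-r^2,\qquad 0<r'<\frac rs\qquad\text{for }s>0 .
\end{equation}
In particular, $g$ is non--decreasing in $a$, $g_t\ge-1$ and $-t\le g(a,t)\le a-t$ for $t\ge0$.

\begin{lemma}\label{l:g}
For $a>0$, the function $g(a,\cdot)$ is strictly concave on $[0,\infty)$. For $a\ge0$, it is positive on $(0,\gamma(a))$ and negative on $(\gamma(a),\infty)$. The function $\gamma$ is an increasing homeomorphism of $[\sqrt2,\infty)$ onto $[0,\infty)$. Moreover,
\begin{equation}\label{taub}
0<\tau_p(a)\le(2-p)\tau_1(a)<\gamma(a)\quad\text{for }a>\sqrt2,\qquad \kappa_1^2=\sup_{s>0}s^2r'(s)<\infty .
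\end{equation}
\end{lemma}

\begin{proof}
The concavity of $r$ is known, but the proof is short. Differentiating the equation in \eqref{amos} twice gives
\[
\frac{(sI_0^2r'')'}{sI_0^2}=r'''+\Big(\frac1s+2r\Big)r''=-\frac{2(r-sr')}{s^3}-2(r')^2<0 .
\]
Since $sI_0^2r''$ vanishes at $0$, we get $r''<0$ on $(0,\infty)$.

Write $s=at$, so that $g(a,t)=t\,(a^2r(s)/s-1)$. The quotient $r(s)/s$ decreases strictly from $1/2$ to $0$. This gives the sign of $g$. It also shows that the graph of $\gamma$ over $(\sqrt2,\infty)$ is parametrized by the increasing functions $a^2=s/r(s)$ and $\gamma^2=sr(s)$.

Let $a>\sqrt2$. Then $g_t(a,0)>0$, and $\tau_1(a)\in(0,\gamma(a))$ is the maximum point of $g(a,\cdot)$. By concavity, $g/g_t\ge t$ on $(0,\tau_1(a))$, while $g/g_t=t+o(t)$ as $t\to0$. The bounds on $\tau_p$ follow. Finally, $g_t(a,t)>0$ is equivalent to $t^2<s^2r'(s)$, and $r'(s)=O(s^{-2})$ by \eqref{amos} and the expansion of $r$.
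\end{proof}

The role of $\tau_p$ is to measure how far the origin has to be moved to restore the monotonicity condition of \citep{DS}.

\begin{lemma}\label{l:quot}
If $a>\sqrt2$ and $\tau_p(a)\le c\le\gamma(a)$, then $t\mapsto g(a,t)/(t-c)^{p-1}$ is strictly decreasing on $(c,\infty)$.
\end{lemma}

\begin{proof}
The derivative has the sign of $d(t)=(t-c)g_t-(p-1)g$. Where $g_t>0$, we have $d\le0$ by \eqref{tau}. Where $g_t\le0\le g$, the same is obvious. Where $g<0$, concavity and $g(a,c)\ge0$ give $(t-c)g_t\le g<(p-1)g$, so $d<0$. Thus $d$ is analytic, non--positive and not identically zero, and its zeros are isolated.
\end{proof}

\section{Solving the uniqueness problem}

\subsection{Definition of solution}\label{s:def}

Let $0\le u\in X_p$ and put $w=\lambda g(f,u)\in L^2(\Omega)$. For $p>1$, $u$ is a solution to \eqref{P} if $\int_\Omega|\nabla u|^{p-2}\nabla u\cdot\nabla v=\int_\Omega wv$ for all $v\in X_p$. For $p=1$, it is a solution if there is a vector field $\mathbf z$ with $\|\mathbf z\|_\infty\le1$ such that
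\[
-\dv\mathbf z=w\ \text{ in }\mathcal D'(\Omega),\qquad(\mathbf z,Du)=|Du|,\qquad[\mathbf z,n]=0\ \text{ on }\partial\Omega .
\]
The pairing and the normal trace are those of \citet{Anz}. In both cases, $u$ is a solution if and only if $w\in\partial J_p(u)$, the subdifferential being taken in $L^2(\Omega)$. For $p=1$ this equivalence is \citep[Lemma 2.4]{ACM}.

We write $P(G)$ for the perimeter of $G$ in $\Omega$, and $\wedge$, $\vee$ for minimum and maximum. For the coarea formula and the inequality $P(F\cap G)+P(F\cup G)\le P(F)+P(G)$ we refer to \citep{AFP}.

Let $u$ be a solution with $p=1$. By homogeneity, $\int_\Omega wv\le J_1(v)$ for all $v\in X_1$, with equality for $v=u$. Hence
\begin{equation}\label{level}
\int_Gw\le P(G)\ \text{ for all measurable }G\subset\Omega,\qquad \int_{\{u>t\}}w=P(\{u>t\})\ \text{ for all }t\ge0 .
\end{equation}
Indeed, the coarea formula gives the equality for a.e.\ $t$. It extends to every $t$ by approximation from the right, using the lower semicontinuity of $P$ and the first inequality. For all $1\le p<2$ and $t\ge0$, solutions satisfy
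\begin{equation}\label{test}
\int_\Omega w=0,\qquad\int_\Omega w\,(u-t)^+=pJ_p\big((u-t)^+\big),\qquad\int_\Omega w\,(t-u)^+=-pJ_p\big((t-u)^+\big).
\end{equation}
This follows from \eqref{level} if $p=1$, and from the weak formulation if $p>1$.

\subsection{A priori estimates}

\begin{lemma}\label{l:bounds}
Let $u\not\equiv0$ be a solution and let $c=\gamma(\essinf f)$. Then $u$ is positive and $c\le u\le\esssup f$. If $p>1$, then either $u\equiv c$ or $u>c$ a.e.
\end{lemma}

\begin{proof}
If $M=\esssup f<\infty$, then $w<0$ on $\{u>M\}$, and \eqref{test} shows that this set is null. Next, $w>0$ on $\{0<u<c\}$ and $w=0$ on $\{u=0\}$. The last identity in \eqref{test} then shows that $(c-u)^+$ is constant and that $\{0<u<c\}$ is null. As $u\not\equiv0$, we get $u\ge c$.

Let $p=1$. By \eqref{level} and \eqref{test}, $P(\{u>0\})=\int_{\{u>0\}}w=\int_\Omega w=0$. Since $\Omega$ is connected, $u$ is positive.

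Let $p>1$ and $v=u-c$. From $g(f,c)\ge0$ and $g_t\ge-1$ we obtain
\begin{equation}\label{lowg}
g(f,u)\ge-v .
\end{equation}
Testing the equation with $(v+\eps)^{1-p}$ gives
\[
(p-1)\int_\Omega\big|\nabla\log(1+v/\eps)\big|^p\le\lambda\int_\Omega v^{2-p}.
\]
If $|\{v=0\}|>0$, Poincar\'e's inequality shows that $\log(1+v/\eps)$ stays bounded in $L^p$ as $\eps\to0$, so $v\equiv0$. This proves the alternative, and also positivity when $c=0$.
\end{proof}

If $\essinf f>\sqrt2$, the constant $c$ has negative energy. In that case zero is not a minimizer.

\begin{lemma}\label{l:comp}
Let $U$ be a set of non--negative functions which is closed in $L^1(\Omega)$ and meets $X_p$.
\begin{enumerate}
\item $E_p$ attains its minimum on $U$.
\item Let $\lambda_k\to\lambda>0$, let the data $f_k$ converge to $f$ in $L^2$, and let $u_k$ minimize on $U$ the energy $E_p^k$ of $(\lambda_k,f_k)$. Then a subsequence of $(u_k)$ converges in $L^1$ to a function minimizing $E_p$ on $U$.
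\item If $0\le u\in X_p$ minimizes $E_p$ among the non--negative functions of an $L^1$--neighbourhood of $u$, then $u$ is a solution.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $h(a,t)\ge t^2/2-a|t|\ge t^2/4-a^2$. So if $E_p^k(u_k)$ is bounded above, then $\|u_k\|_2$ and $J_p(u_k)$ are bounded. A subsequence converges to some $u$ in $L^1$ and a.e., and $f_ku_k\to fu$ in $L^1$ by Vitali's theorem. Since $\log I_0$ is Lipschitz and the other terms are lower semicontinuous, $E_p(u)\le\liminf E_p^k(u_k)$. Also, $E^k_p(v)\to E_p(v)$ for each $v\in X_p$. This proves 1 and 2.

In 3, the inequality $E_p(|v|)\le E_p(v)$ shows that $u$ is a local minimum without sign constraint. For $v\in X_p$ and $s\to0^+$, the convexity of $J_p$ and dominated convergence give
\[
0\le E_p(u+s(v-u))-E_p(u)\le s\Big[J_p(v)-J_p(u)-\int_\Omega w\,(v-u)\Big]+o(s).
\]
Hence $w\in\partial J_p(u)$.
\end{proof}

Since $E_p(|v|)\le E_p(v)$, Lemmas \ref{l:bounds} and \ref{l:comp} prove part 1 of Theorem \ref{main}.

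\subsection{The minimizer is unique for all but countably many parameters}

We now prove part 2 of Theorem \ref{main}. The first step is a standard monotonicity argument, used by \citet{CE} for the TV--$L^1$ model. The second relies on the form of the Rician term.

\medskip
{\bf Step 1.} Let $u$ and $\tilde u$ be minimizers for parameters $\lambda<\tilde\lambda$. Divide each energy by its parameter, compare $u$ with $\tilde u$ in both, and add. This gives $(1/\lambda-1/\tilde\lambda)(J_p(u)-J_p(\tilde u))\le0$, that is, $J_p(u)\le J_p(\tilde u)$. For each $\lambda$, consider the open interval between the infimum and the supremum of $J_p$ over the minimizers. These intervals are pairwise disjoint. Hence, for all but countably many $\lambda$, all minimizers have the same value of $J_p$.

\medskip
{\bf Step 2.} Fix such a $\lambda$. By \eqref{test} with $t=0$, every solution satisfies $pJ_p(u)=\lambda\int_\Omega(fu\,r(fu)-u^2)$. Eliminating $\int_\Omega u^2$ from the energy, we obtain
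\begin{equation}\label{id}
E_p(u)=\Big(1-\frac p2\Big)J_p(u)-\lambda\int_\Omega\psi(fu),\qquad\psi(s)=\log I_0(s)-\frac{s\,r(s)}2 .
\end{equation}
By \eqref{amos}, $\psi'=(r-sr')/2>0$ on $(0,\infty)$.

Let $u_1,u_2$ be minimizers, and put $u_-=u_1\wedge u_2$ and $u_+=u_1\vee u_2$. We have $J_p(u_-)+J_p(u_+)\le J_p(u_1)+J_p(u_2)$, and the corresponding relation for the fidelity terms is an equality. So $u_-$ and $u_+$ are minimizers too. They have the same value of $E_p$ and of $J_p$, and \eqref{id} gives $\int_\Omega\psi(fu_-)=\int_\Omega\psi(fu_+)$. Since $u_-\le u_+$, it follows that $fu_-=fu_+$ a.e. The equality $E_p(u_-)=E_p(u_+)$ now reduces to $\int_\Omega u_-^2=\int_\Omega u_+^2$. Hence $u_-=u_+$, that is, $u_1=u_2$.\quad\rule{2mm}{2mm}

\subsection{Uniqueness of the positive solution}

\begin{proposition}\label{p:uniq}
Let $m=\essinf f$ and assume that $\tau_p(f)\le\gamma(m)$ a.e. If $m\le\sqrt2$, then zero is the only solution. If $m>\sqrt2$, then there is exactly one positive solution, and it is the only minimizer.
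\end{proposition}

\begin{proof}
If $m\le\sqrt2$, then $f\le\sqrt2$ a.e.\ by \eqref{taub}. So $g(f,t)<0$ for $t>0$, and $\int_\Omega w=0$ forces $u\equiv0$.

Let $m>\sqrt2$ and $c=\gamma(m)$. Minimizers exist and are positive solutions, so it suffices to show that two positive solutions $u_1,u_2$ coincide. By Lemma \ref{l:bounds}, $v_i=u_i-c\ge0$. Lemma \ref{l:quot} applies with $a=f(x)$ for a.e.\ $x$.

If $p=1$, the monotonicity of $\partial J_1$ gives
\begin{equation}\label{mono}
\int_\Omega\big(g(f,u_1)-g(f,u_2)\big)(u_1-u_2)\ge0 .
\end{equation}
As $g(f,\cdot)$ is strictly decreasing on $[c,\infty)$, we get $u_1=u_2$.

Let $p>1$. If $v_1\equiv0$, then $g(f,c)=0$ a.e., so $f\equiv m$. In that case $\int_\Omega g(m,u_2)=0$ and $u_2\ge c$ give $v_2\equiv0$. By symmetry and Lemma \ref{l:bounds}, we may thus assume that $v_1,v_2>0$ a.e. Put $Q_i=g(f,u_i)/v_i^{p-1}$ and $\varphi=v_2\wedge\eps^{-1}$. Picone's inequality \citep{AH} states that
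\[
|\nabla v_1|^{p-2}\nabla v_1\cdot\nabla\frac{\varphi^p}{(v_1+\eps)^{p-1}}\le|\nabla\varphi|^p\quad\text{a.e.}
\]
The quotient belongs to $X_p$. Using it as a test function for $u_1$, and $v_2$ as a test function for $u_2$, we find
\[
\lambda\int_\Omega\frac{g(f,u_1)\,\varphi^p}{(v_1+\eps)^{p-1}}\le\int_\Omega|\nabla v_2|^p=\lambda\int_\Omega Q_2v_2^p .
\]
By \eqref{lowg}, the first integrand is bounded below by $-v_1^{2-p}v_2^p\in L^1(\Omega)$. Fatou's lemma shows that $Q_1v_2^p$ is integrable and that $\int_\Omega Q_1v_2^p\le\int_\Omega Q_2v_2^p$. Exchanging the indices and adding,
\[
\int_\Omega(Q_1-Q_2)(v_1^p-v_2^p)\ge0 .
\]
By Lemma \ref{l:quot}, the integrand is negative wherever $v_1\neq v_2$. Hence $u_1=u_2$.
\end{proof}

Proposition \ref{p:uniq} proves part 3 of Theorem \ref{main}. Since $\gamma$ is continuous and non--decreasing, it also shows that (a) implies (b) and (c) in Theorem \ref{range}.

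\section{Optimality of the results}

\subsection{A criterion for multiple minimizers}

In each example we move the datum or the parameter so that minimizers have to pass from one side of an unstable level to the other. The last assertion of the next lemma follows an idea of \citet{KS}.

\begin{lemma}\label{l:jump}
Let $(\lambda_\theta,f_\theta)$, $\theta_0\le\theta\le\theta_1$, be a continuous path of parameters and data in $(0,\infty)\times L^2(\Omega)$. Let $\MM_\theta$ be the corresponding sets of minimizers and $\MM$ their union, and assume that $0\notin\MM$. Suppose that $Y:\MM\to\mathbb R$ is continuous for the $L^1$ distance and that, for some $y\in\mathbb R$,
\begin{equation}\label{gap}
Y<y\ \text{ on }\MM_{\theta_0},\qquad Y>y\ \text{ on }\MM_{\theta_1},\qquad Y\ne y\ \text{ on }\MM .
\end{equation}
Then some $\MM_\theta$ contains two distinct positive functions. Moreover, \eqref{P} has at least two positive solutions for all parameters and data near that pair $(\lambda_\theta,f_\theta)$.
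\end{lemma}

\begin{proof}
Put $\MM_\theta^\pm=\{u\in\MM_\theta:\pm(Y(u)-y)\ge0\}$. By Lemma \ref{l:comp}, the two sets $\{\theta:\MM_\theta^\pm\neq\emptyset\}$ are closed. They are non--empty and cover $[\theta_0,\theta_1]$, so they share a point $\theta$. For this $\theta$, the sets $\MM_\theta^\pm$ are non--empty, disjoint and compact in $L^1$. Their elements are positive by Lemma \ref{l:bounds}.

Let $U^\pm$ consist of the non--negative functions at $L^1$ distance at most $\eta$ from $\MM^\pm_\theta$. For small $\eta>0$, these sets are disjoint and do not contain $0$. Minimize on each of them the energy of a pair $(\lambda,f)$. By part 2 of Lemma \ref{l:comp}, the minimum points are at distance less than $\eta$ from $\MM_\theta^\pm$ when $(\lambda,f)$ is close to $(\lambda_\theta,f_\theta)$. By part 3, they are solutions.
\end{proof}

\subsection{Condition (a) is necessary}

Suppose that (a) fails, so that $\gamma(m)<\tau_p(M)$ for some $m,M\in K$. By \eqref{taub}, $M>m$ and $M>\sqrt2$. We construct a datum with values in $\{m,M\}$ and two positive minimizers, which disproves both (b) and (c). The domain will be a dumbbell, a classical source of multiplicity in Neumann problems \citep{Mat}.

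By \eqref{tau}, we can choose $y>0$ with $g_t(M,y)>0$, and numbers $c,b$, such that
\begin{equation}\label{choice}
\gamma(m)<c<b<y-(p-1)\frac{g(M,y)}{g_t(M,y)}\le y<\gamma(M).
\end{equation}
Since $g(m,c)<0<g(M,c)$, there is $\alpha\in(0,1)$ for which $\bar g=\alpha g(M,\cdot)+(1-\alpha)g(m,\cdot)$ vanishes at $c$. By strict concavity, $\bar g$ is positive on $(0,c)$, and negative and decreasing on $(c,\infty)$. Put $\bar h=\alpha h(M,\cdot)+(1-\alpha)h(m,\cdot)$, and fix $\ell\ge1$ with $\ell\,\bar g(b)<-M$.

\medskip
{\bf Step 1: a problem in two variables.} For $\theta>0$, let $(s,t)$ minimize on $[0,\infty)^2$ the function
\[
\Phi_\theta(s,t)=\frac1p|s-t|^p+\theta\big[h(M,s)+\ell\,\bar h(t)\big].
\]
Comparison with $(s\vee c,t\vee c)$ shows that $s,t\ge c$. Differentiating in the direction $(1,1)$ gives $\ell\,\bar g(t)=-g(M,s)\ge-M$, so $t<b$. If $s\ge y$, then $s>t$, and differentiating in $s$ gives
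\[
(s-t)^{p-1}=\theta\,g(M,s)\le\theta M .
\]
Hence $s<y$ for $\theta=\theta_0:=(y-b)^{p-1}/(2M)$. If $s=y$, the same identity and \eqref{choice} yield
\[
\partial_s^2\Phi_\theta(y,t)=\theta\Big[(p-1)\frac{g(M,y)}{y-t}-g_t(M,y)\Big]<0 ,
\]
which is impossible. So $s\neq y$ for all $\theta$. Finally, comparison with $(\gamma(M),c)$ gives $h(M,s)-h(M,\gamma(M))\le\gamma(M)^p/\theta$. We can therefore fix $\theta_1>\theta_0$ such that $s>y$ for $\theta=\theta_1$.

\medskip
{\bf Step 2: the domain.} For $0<\eps\le1$ put $\Sigma_\eps=(-\eps/2,\eps/2)^{N-1}$. For $\eps<1$ consider the Lipschitz domain
\[
\Omega_\eps=A\cup\big([0,1]\times\Sigma_\eps\big)\cup D,\qquad A=(-1,0)\times\Sigma_1,\quad D=(1,1+\ell)\times\Sigma_1 .
\]
Let $f=m$ on a fixed subset of $D$ of measure $(1-\alpha)\ell$, and $f=M$ elsewhere. Let $\lambda=\theta\eps^{N-1}$. The constant $c$ has negative energy, so zero is not a minimizer.

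Take $\eps_k\to0$, parameters $\vartheta_k\to\theta$ in $[\theta_0,\theta_1]$, and corresponding minimizers $u_k$. We have $0\le u_k\le M$, so we may assume that the mean values $s_k$ and $t_k$ of $u_k$ on $A$ and $D$ converge to some $s$ and $t$. We claim that $(s,t)$ minimizes $\Phi_\theta$.

From $E_p(u_k)\le0$ we get $J_p(u_k)\le C\eps_k^{N-1}$. Let $p^*=Np/(N-p)$. The Sobolev--Poincar\'e inequality in $A$ and in $D$ gives
\begin{equation}\label{SP}
\|u_k-s_k\|_{L^{p^*}(A)}+\|u_k-t_k\|_{L^{p^*}(D)}\le C\eps_k^{(N-1)/p}.
\end{equation}
In particular, $\int_{\Omega_{\eps_k}}h(f,u_k)\to h(M,s)+\ell\,\bar h(t)$. For $x_1\in(-1,2)$, let $V_k(x_1)$ be the mean value of $u_k(x_1,\cdot)$ on $\Sigma_{\eps_k}$. By \eqref{SP} and Jensen's inequality,
\begin{gather*}
\|V_k-s_k\|_{L^{p^*}(-1,0)}+\|V_k-t_k\|_{L^{p^*}(1,2)}\le C\eps_k^{(N-1)(1/p-1/p^*)}\to0,\\
\frac1p\int_{-1}^2|DV_k|^p\le\eps_k^{1-N}J_p(u_k)\le C.
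\end{gather*}
So $(V_k)$ is relatively compact in $L^1(-1,2)$. Any limit $V$ equals $s$ on $(-1,0)$ and $t$ on $(1,2)$, and therefore $\int_{-1}^2|DV|^p\ge|s-t|^p$. By lower semicontinuity,
\[
\liminf_{k\to\infty}\eps_k^{1-N}E_p(u_k)\ge\Phi_\theta(s,t).
\]
On the other hand, given $s',t'\ge0$, let $v$ be the continuous function of $x_1$ which equals $s'$ on $A$, equals $t'$ on $D$ and is affine in between. Then $\eps_k^{1-N}E_p(v)\to\Phi_\theta(s',t')$. The claim follows.

\medskip
{\bf Step 3: conclusion.} Let $Y(u)=\fint_Au$. If one of the conditions in \eqref{gap} failed along a sequence $\eps_k\to0$, Step 2 would produce a minimum point of some $\Phi_\theta$ contradicting Step 1. So Lemma \ref{l:jump} applies for small $\eps$, and gives two positive minimizers.

It remains to consider $K=[\mu,\infty)$. If $\mu\ge\mu_p$, then (a) holds by the definition of $\mu_p$. If $\mu<\mu_p$, there is $M$ with $\tau_p(M)>\gamma(\mu)$. By \eqref{taub} we have $M>\mu$, so (a) fails. Theorem \ref{range} is proved.\quad\rule{2mm}{2mm}

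\subsection{The $1$--Laplacian in an arbitrary domain}

Let $p=1$ and $\mu<\mu_1$. Fix $m$ with $\max\{\mu,\sqrt2\}<m<\mu_1$. Since $\gamma(m)<\kappa_1$, we can choose $M>m$ and $b,y$ such that
\[
0<\gamma(m)<b<y<\tau_1(M).
\]
Then $g(m,t)\le g(m,b)<0$ for $t\ge b$, $g(M,\cdot)\ge0$ on $[0,y]$, and $\beta:=g_t(M,y)>0$. All the data in this subsection satisfy $f\ge m$, so their minimizers satisfy $u\ge\gamma(m)>0$.

Consider a finite or countable family of pairwise disjoint balls $B(x_j,2R_j)$ with closures in $\Omega$. Let $B_j=B(x_j,\rho_j)$ with $\rho_j<R_j$, and $B=\bigcup_jB_j$. We assume that
\begin{equation}\label{small}
\eps:=\sup_j\rho_j^{N-1}R_j^{-N}<\lambda\,|g(m,b)| .
\end{equation}

\begin{lemma}\label{l:balls}
Assume \eqref{small}. Let $f$ be a bounded datum equal to $m$ outside $B$, and let $u$ be a minimizer. Then the sets $G_{j,t}=B_j\cap\{u>t\}$ satisfy
\begin{equation}\label{Gjt}
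P(G_{j,t})\le\lambda\int_{G_{j,t}}f\qquad\text{for all }t\ge b .
\end{equation}
If $\esssup_{B_j}u=y$, then the set $F=B_j\cap\{u=y\}$ satisfies
\begin{equation}\label{second}
\int_Fg_t(f,y)\le0 .
\end{equation}
\end{lemma}

\begin{proof}
We first show that $u\le b$ a.e.\ outside $B$. Define Lipschitz vector fields by
\begin{equation}\label{xi}
\xi_j(x_j+x)=\begin{cases}x/\rho_j,&|x|\le\rho_j,\\[1mm]
\min\big\{1,(2-|x|/R_j)^+\big\}\,\rho_j^{N-1}x/|x|^N,&|x|>\rho_j .\end{cases}
\end{equation}
Then $|\xi_j|\le1$, $\xi_j=0$ outside $B(x_j,2R_j)$, $\int_{B_j}\dv\xi_j=P(B_j)$, and $-\eps\le\dv\xi_j\le0$ outside $B_j$. Also, $P(B)\le\sum_jP(B_j)\le C\eps|\Omega|$. For $G=\{u>b\}$ we deduce that
\[
P(G\cup B)\ge\sum_j\int_{G\cup B}\dv\xi_j\ge P(B)-\eps|G\setminus B| .
\]
Together with \eqref{level}, this gives
\[
-\eps|G\setminus B|\le P(G\cup B)-P(B)\le P(G)-P(G\cap B)\le\int_{G\setminus B}w\le\lambda\,g(m,b)\,|G\setminus B| .
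\]
By \eqref{small}, $|G\setminus B|=0$.

Let $t\ge b$. Up to null sets, $G_{j,t}$ and $\{u>t\}\setminus B_j$ are at positive distance, so their perimeters add up to $P(\{u>t\})$. By \eqref{level}, the perimeter of each of them equals the integral of $w$ over it. Since $w\le\lambda f$, \eqref{Gjt} follows.

Finally, let $b\le t<y$ and $v=(u-t)^+\chi_{B_j}$. The same additivity and the coarea formula give $J_1(u)=J_1(u-v)+J_1(v)$. Hence $J_1(u+sv)\le J_1(u)+sJ_1(v)$ for $|s|<1$. Divide the inequality $E_1(u+sv)+E_1(u-sv)-2E_1(u)\ge0$ by $s^2$ and let $s\to0$. As $f$ and $u$ are bounded, we obtain $\int_\Omega g_t(f,u)\,v^2\le0$. When $t\uparrow y$, the functions $v/(y-t)$ converge boundedly a.e.\ to $\chi_F$. This proves \eqref{second}.
\end{proof}

We shall apply Lemma \ref{l:jump} to
\[
Y_j(u)=\max\Big\{b,\ \esssup_{B_j}u\Big\}.
\]
Suppose that, for some $k>0$, all the functions in a given family satisfy
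\begin{equation}\label{k}
P(G_{j,t})\le\frac k{\rho_j}\,|G_{j,t}|\qquad\text{for all }t\ge b .
\end{equation}
The isoperimetric inequality reads $P(G)\ge N\rho_j^{-1}|B_j|^{1/N}|G|^{1-1/N}$ for $G\subset B_j$. So each $G_{j,t}$ is either null or of measure at least $\nu=(N/k)^N|B_j|$. This has three consequences.
\begin{enumerate}
\item[(i)] If $k=1$, then $Y_j=b$, because $\nu>|B_j|$.
\item[(ii)] If $Y_j(u)=y$, then $|F|\ge\nu$.
\item[(iii)] $Y_j$ is continuous on the family for the $L^1$ distance. Indeed, it is always lower semicontinuous. Conversely, if $u_i\to u$ in $L^1$ and $Y_j(u_i)>t>b$ for infinitely many $i$, then $|B_j\cap\{u\ge t\}|\ge\nu$, so $Y_j(u)\ge t$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{fixed}, part 1]
Let $\lambda$ be given. We use a single ball $B$, which we may assume centred at $0$, and drop the index $j$. We fix its radius $\rho$ so small that \eqref{small} holds and $\lambda M\rho\le1$. For $0<\delta<\rho$ put
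\[
S=\{\rho-\delta<|x|<\rho\},\qquad L=\frac3{2\lambda\delta}>M .
\]
Choose smooth functions $f_0,f_1$, both equal to $M$ on $B\setminus S$ and to $m$ outside $B$, such that
\[
m\le f_0\le M,\qquad m\le f_1\le L,\qquad|\{f_1=L\}|\ge\tfrac34|S| .
\]
Let $f_\theta=(1-\theta)f_0+\theta f_1$ for $0\le\theta\le1$. We check the hypotheses of Lemma \ref{l:jump} for small $\delta$.

\medskip
{\bf Step 1: continuity of $Y$.} On $\overline B$ consider the Lipschitz field
\[
\zeta(x)=\Big(\lambda L\,(|x|-\rho+\delta)^+-\frac34\Big)\frac x\rho .
\]
It satisfies $|\zeta|\le3/4$ and, since $N\ge2$,
\[
\dv\zeta\ge\lambda L\Big(1-\frac\delta\rho\Big)\chi_S-\frac{3N}{4\rho}\ge\lambda L\chi_S-\frac{3N}{2\rho}.
\]
For every set $G\subset B$ of finite perimeter we have $\int_G\dv\zeta\le\frac34P(G)$, and therefore
\[
\lambda\int_Gf_\theta\le\frac{|G|}\rho+\lambda L\,|G\cap S|\le\frac34P(G)+\frac{2N}\rho|G| .
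\]
By \eqref{Gjt}, all the functions in $\MM$ satisfy \eqref{k} with $k=8N$, whatever the value of $\delta$. By (iii), $Y$ is continuous on $\MM$.

\medskip
{\bf Step 2: the level $y$ is excluded.} If $Y(u)=y$, then $|F|\ge8^{-N}|B|$ by (ii). Since $g_t\ge-1$,
\[
\int_Fg_t(f_\theta,y)\ge\beta\big(8^{-N}|B|-|S|\big)-|S| .
\]
The right--hand side is positive for small $\delta$, which contradicts \eqref{second}.

\medskip
{\bf Step 3: the endpoints.} For $\theta=0$, \eqref{Gjt} gives \eqref{k} with $k=1$, so $Y=b<y$. For $\theta=1$, suppose that a minimizer has $Y(u)\le y$. Then $\gamma(m)\le u\le y$ in $B$, and so $w\ge0$ on $B\setminus S$. By \eqref{level},
\[
P(B)\ge\int_Sw\ge\frac98\,r\big(L\gamma(m)\big)\frac{|S|}\delta-\lambda y|S| .
\]
The right--hand side tends to $\frac98P(B)$ as $\delta\to0$. So $Y>y$ on $\MM_1$ for small $\delta$, and Lemma \ref{l:jump} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}, part 2]
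Take an infinite family of balls satisfying \eqref{small} for $\lambda=1$, and hence for all $\lambda\ge1$. Necessarily $\rho_j\to0$. Let $f=M$ on $B$ and $f=m$ elsewhere. Fix any $j$ with $\theta_0:=1/(M\rho_j)\ge1$, and consider the path $(\lambda_\theta,f_\theta)=(\theta,f)$.

For $\theta=\theta_0$, \eqref{Gjt} and (i) give $Y_j=b$. Next, the function $\gamma(f)$ belongs to $BV(\Omega)$ and minimizes $h(f,\cdot)$ pointwise. If a minimizer has $Y_j(u)\le y$, comparison with $\gamma(f)$ gives
\[
0<|B_j|\,\big[h(M,y)-h(M,\gamma(M))\big]\le J_1(\gamma(f))/\theta .
\]
So $Y_j>y$ on $\MM_{\theta_1}$ for some large $\theta_1>\theta_0$. For $\theta_0\le\theta\le\theta_1$, \eqref{k} holds with $k=\theta_1M\rho_j$. Thus $Y_j$ is continuous on $\MM$. Moreover, $Y_j(u)=y$ would give $\int_Fg_t(f,y)=\beta|F|>0$ by (ii), contrary to \eqref{second}.

By Lemma \ref{l:jump}, $\Lambda_f$ contains a point of $[1/(M\rho_j),\infty)$. Letting $j\to\infty$, we see that $\Lambda_f$ is unbounded.
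\end{proof}

\subsection{The $p$--Laplacian in an arbitrary domain}

\begin{proof}[Proof of Theorem \ref{fixed}, part 3]
Let $1<p<2$ and assume that $0\in\Omega$. For small $\rho$, put $B=B(0,\rho)$, $m=\sqrt2+\rho$ and $\lambda_\theta=\theta\rho^{-p}$. Let $f=2$ on $B$ and $f=m$ elsewhere. Minimizers satisfy $0<\gamma(m)\le u\le2$. Let $q=\min\{2,p^*\}>p$ and
\[
Y(u)=\Big(\fint_Bu^q\Big)^{1/q},
\]
which is $L^1$--continuous on uniformly bounded functions. The constants below do not depend on $\rho$ or $\theta$.

Let $\bar u$ be the mean value on $\Omega$ of a minimizer $u$. Jensen's inequality and $\int_\Omega g(f,u)=0$ give $g(m,\bar u)\ge\fint_\Omega g(m,u)\ge-2|B|/|\Omega|$. Since $g(\sqrt2,t)<0$ for $t>0$, it follows that $\bar u\le\omega(\rho)$, where $\omega(\rho)$ is independent of $\theta$ and tends to $0$ with $\rho$.

We have $g(m,u)\le0$ and, by concavity, $g(2,u)\le g_t(2,0)\,u=u$. So \eqref{test} gives
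\[
\int_\Omega|\nabla u|^p\le\lambda_\theta\int_Bu^2\le C\theta\rho^{N-p}\,Y(u)^q .
\]
By the Sobolev--Poincar\'e inequality in $\Omega$,
\begin{equation}\label{Ygap}
Y(u)\le\bar u+|B|^{-1/p^*}\|u-\bar u\|_{p^*}\le\omega(\rho)+C_1\theta^{1/p}\,Y(u)^{q/p}.
\end{equation}

Fix a non--zero $\varphi\in C_c^\infty(B(0,1))$ with $0\le\varphi\le\gamma(2)/2$, and let $\rho$ be so small that $\gamma(m)\le\gamma(2)/2$. Recall that $\gamma(m)$ minimizes $h(m,\cdot)$ and that $h(2,\cdot)$ decreases on $[0,\gamma(2)]$. Comparing $u$ with $\gamma(m)+\varphi(x/\rho)$, we get
\[
-2Y(u)\le\fint_Bh(2,u)\le\frac C\theta+\fint_{B(0,1)}h(2,\varphi).
\]
The last integral is negative. So there are $\theta_1,y_1>0$, independent of $\rho$, such that $Y\ge y_1$ on $\MM_{\theta_1}$.

Now choose, in this order, $y\in(0,y_1)$ with $C_1\theta_1^{1/p}y^{q/p}<y/2$, then $\theta_0\in(0,\theta_1)$ with $C_1\theta_0^{1/p}2^{q/p}<y/2$, and finally $\rho$ with $\omega(\rho)<y/2$. By \eqref{Ygap}, all the conditions in \eqref{gap} hold, and Lemma \ref{l:jump} applies.
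\end{proof}

The final assertion of Theorem \ref{fixed} is the last part of Lemma \ref{l:jump}.

\section{Remarks and further properties}

In this section $p=1$.

\subsection{Explicit multiple solutions}

If we do not ask for minimizers, multiple solutions can be written down directly. Fix $M>\sqrt2$ and numbers $0<b<t_-<\tau_1(M)<t_+$ with $g(M,t_-)=g(M,t_+)=:g_0>0$. Take $k$ disjoint balls $B(x_j,2R)$ with closures in $\Omega$, and let $B_j=B(x_j,\rho)$. Put $\lambda=N/(g_0\rho)$ and $\mathbf z=-\sum_j\xi_j$, with $\xi_j$ as in \eqref{xi}.

Let $f=M$ in the balls $B_j$, and define $f$ elsewhere by $\lambda g(f,b)=-\dv\mathbf z$. This is possible for small $\rho$, because $g(\cdot,b)$ is a homeomorphism of $[0,\infty)$ onto $[-b,\infty)$. Let $u=b$ outside the balls $B_j$, and on each of them let $u$ be either of the constants $t_\pm$. Then $-\dv\mathbf z=\lambda g(f,u)$ in $\Omega$, $(\mathbf z,Du)=|Du|$, and $\mathbf z$ vanishes near $\partial\Omega$. We obtain $2^k$ positive solutions for one bounded datum.

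\subsection{Data which drop below the threshold}

Even a bright noisy image may contain some very dark pixels. The pointwise bound $f\ge\mu_1$ is equivalent to $g(f,\kappa_1)\ge0$, and it can be relaxed to an integral condition.

\begin{proposition}
Assume that
\begin{equation}\label{avg}
P(G)+\lambda\int_Gg(f,\kappa_1)\ge0\qquad\text{for all measurable }G\subset\Omega .
\end{equation}
Then there is exactly one positive solution, and it is the only minimizer.
\end{proposition}

\begin{proof}
Write $\kappa=\kappa_1$. Taking $G=\Omega$, we see that $f\not\equiv0$ and, by strict concavity,
\begin{equation}\label{posmean}
\int_\Omega g(f,t)>\frac t\kappa\int_\Omega g(f,\kappa)\ge0\qquad\text{for }0<t<\kappa .
\end{equation}
So $E_1(\kappa)<0$, and minimizers are positive solutions.

Let $u$ be a positive solution and $v=(\kappa-u)^+$. We use in turn \eqref{test}, concavity, and \eqref{avg} combined with the coarea formula:
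\[
J_1(v)=-\lambda\int_\Omega g(f,u)\,v\le-\lambda\int_\Omega g(f,\kappa)\Big(v-\frac{v^2}\kappa\Big)\le J_1\Big(v-\frac{v^2}\kappa\Big)\le\int_0^\kappa\Big|1-\frac{2s}\kappa\Big|\,P(\{v>s\})\,ds .
\]
Since $J_1(v)=\int_0^\kappa P(\{v>s\})\,ds$, the function $v$ must be constant. By \eqref{posmean} and \eqref{test}, $u$ is not a constant in $(0,\kappa)$. Hence $u\ge\kappa$. As $g(a,\cdot)$ is strictly decreasing on $[\kappa,\infty)$ for every $a\ge0$, uniqueness follows from \eqref{mono}.
\end{proof}

For example, let $f\ge\mu>\mu_1$ outside a set $Z$. Then \eqref{avg} holds if $|Z|$ is small in terms of $\Omega$, $\lambda$ and $\mu$. Indeed, if $|G|\le|\Omega|/2$, the relative isoperimetric inequality gives $P(G)\ge c_\Omega|G\cap Z|^{1-1/N}\ge\lambda\kappa_1|G\cap Z|$. If $|G|>|\Omega|/2$, then $\int_Gg(f,\kappa_1)\ge g(\mu,\kappa_1)(|\Omega|/2-|Z|)-\kappa_1|Z|\ge0$.

\section{Conclusions}

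For every square integrable datum, the TV Rician model determines a single restored image, except for at most countably many values of the fidelity parameter. The exceptional set can be infinite. Uniqueness among all positive solutions is a stronger property, and it fails on a non--empty open set of data and parameters. It holds for all data above $\mu_p\sigma$, and no smaller constant has this property.

For $p=1$ the constant is optimal in each domain and for each $\lambda$. For $1<p<2$ we have proved that it is optimal in the class of all domains, and that it cannot be replaced by $\sqrt2$ in any domain. We have not determined the best constant for a prescribed domain in that range.

\end{document}
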